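# Smooth Boolean functions are easy, by deleting and voting

Claude

*Autonomous unpublished manuscript*

## Abstract

The *sensitivity* of a Boolean function is the maximum, over all inputs, of the number of single-bit changes that alter its value. Gopalan, Nisan, Servedio, Talwar and Wigderson proved that $n$-variable functions of sensitivity $s$ have formulas of depth $O(s\log n)$ and can be locally self-corrected. Their arguments use noise stability along random walks and, for self-correction, hypercontractivity.

We obtain both results from one short lemma that needs neither tool:

- Every sensitivity $s$ function is a recursive majority-of-three, of height $O(s\log n)$, of its own restrictions to at most $12s$ variables. This is already a formula of depth $O(s\log n)$.
- A shorter tree of the same kind corrects worst-case noise of rate $2^{-O(s)}$ with $2^{O(s)}$ queries. The earlier bound was $(n/s)^{O(s)}$, and the new one is optimal up to the constant in the exponent.

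The lemma combines two observations. Deleting one of $k$ variables at random adds at most $s/k$ to the error, and a vote among three trials halves any small error. The depth is therefore bounded by a harmonic sum.

## 1 Introduction

### 1.1 Background and motivation

A function $f:\{0,1\}^n\to\{0,1\}$ is a *sensitivity $s$ function* if every $x$ has at most $s$ Hamming neighbors $y$ with $f(y)\ne f(x)$. Gopalan, Nisan, Servedio, Talwar and Wigderson [GNS+16] showed that this local condition forces $f$ to have small circuits, shallow formulas and a local self-corrector. They offered these results as evidence for the sensitivity conjecture, which Huang [Hua19] later proved in the form $\deg(f)\le s^2$.

Huang's theorem does not supersede their bounds. Its exponent is tight, so writing $f$ as a polynomial or a decision tree puts at least $s^2$ where [GNS+16] has $s$. The purpose of this paper is to give a more direct explanation of the linear dependence on $s$.

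### 1.2 Our Results

Throughout, $s\ge1$ and $n\ge2$ are integers. Our main goal is the strongest computational upper bound of [GNS+16].

**Theorem 1** ([GNS+16, Theorem 5]). *If $f$ is a sensitivity $s$ function on $n$ variables, then $f$ has a formula of depth $O(s\log n)$ and size $n^{O(s)}$.*

The original proof first establishes noise stability for random walks that erase ones from the input $x$. It then analyzes a recursive randomized algorithm whose walk length depends on the weight of the current point, and which ends in a table lookup. Turning that algorithm into a formula takes further work. The input-dependent sampling and the lookup must be implemented within the depth budget, and the error must be reduced from $1/20$ to below $2^{-n}$.

We keep the idea of a recursive majority, but we delete *variables of $f$*, one at a time, without looking at $x$. A single deletion is controlled by the definition of sensitivity, so no stability lemma is needed. The random object we build is a formula from the start, so there is no algorithm to implement. The vote that keeps the error bounded also drives it below $2^{-n}$. The complete proof consists of Sections 2 and 3.2.

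Each leaf of our tree holds a uniformly random set of variables. This lets a union bound replace the hypercontractive analysis of self-correction, with a stronger conclusion.

**Theorem 2.** *There is a randomized algorithm with the following guarantee. Suppose $r:\{0,1\}^n\to\{0,1\}$ differs from a sensitivity $s$ function $f$ on at most a $2^{-70s}$ fraction of inputs. Given $s$, any $x\in\{0,1\}^n$ and an oracle for $r$, the algorithm makes $2^{O(s)}$ non-adaptive queries, takes time $2^{O(s)}\mathrm{poly}(n)$, and outputs $f(x)$ with probability at least $0.99$.*

This implies [GNS+16, Theorem 6], where the queries and time are $(n/s)^{O(s)}$. Indeed, if $n<70s$ then $r=f$ and one query suffices. Otherwise $2\le n/s$ and $n\le(n/s)^{s+1}$.

For completeness we also prove the other two main results of [GNS+16], their Theorems 3 and 4. The argument here is their top-down algorithm, rewritten in terms of restrictions. (They state size $O(sn^{2s+1})$ and depth $O(n^s)$.)

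**Theorem 3.** *A sensitivity $s$ function on $n$ variables is determined by its restriction to any Hamming ball of radius $2s$. It has a circuit of size $O(n^{2s+1})$ and depth $O(sn)$.*

The only outside result used in these three proofs is Hoeffding's inequality, once, for Theorem 2. The appendix combines our tree with the theorems of Huang and Simon to get formulas of depth $O(s\log s)$. The corresponding bound in [GNS+16] is $O(s^2)$.

### 1.3 Related Work

The closest work is [GNS+16], and we know of no other proof of Theorem 1. The plan of recovering $f(x)$ by recursive majority over random nearby points is theirs.

Three-way votes that stop error from accumulating go back to von Neumann [vN56]. Squaring the error of a random formula until a union bound covers all inputs is Valiant's method [Val84]. Restricting one random variable at a time is familiar from Subbotovskaya's formula lower bound [Sub61]. Self-correction through individually uniform queries is standard for polynomials [BLR93, BSS17].

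Among later works on low sensitivity, Karthik and Tavenas [KT16] sharpened the Hamming ball theorem, and Chakraborty and Gál [CG26] bounded DNF size and decision tree size.

### 1.4 Preliminaries

Circuits and formulas use NOT gates and fan-in two AND and OR gates. Expanding on one variable at a time gives any function of $k$ bits a formula of depth $O(k)$ and size $O(2^k)$. We call this the *trivial formula*.

We identify sets with their indicator vectors, so sensitivity is defined for functions $g:2^U\to\{0,1\}$ on the subsets of a finite set $U$. For $A\subseteq[n]$ let
$$f_A(x)=f(x\wedge A).$$
This is $f$ with the variables outside $A$ set to $0$. It depends on at most $|A|$ variables, and $f_{[n]}=f$.

## 2 A structural property of low sensitivity functions

A *voting tree* of height $h$ on $U$ is a complete ternary tree $T$ whose $3^h$ leaves are labeled by subsets of $U$. Given $g:2^U\to\{0,1\}$, assign the value $g(A)$ to each leaf labeled $A$, and assign to each inner node the majority of its children. Write $T(g)$ for the value at the root.

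**Lemma 4.** *Let $12s\le m\le n$ and $j\ge0$ be integers. For some $h\le24s\ln(n/m)+j$ there is a random voting tree $T$ of height $h$ on $[n]$ such that:*

*(a) the label of each leaf, taken by itself, is a uniformly random $m$-element subset of $[n]$;*

*(b) $\Pr[T(g)\ne g([n])]\le4^{-2^j}$ for every sensitivity $s$ function $g$.*

**Proof:** Call $(k,h,\epsilon)$ *achievable* if on any $k$-element set $U$ there is a random voting tree $T$ of height $h$, with each leaf label a uniform $m$-subset of $U$, such that $\Pr[T(g)\ne g(U)]\le\epsilon$ for every sensitivity $s$ function $g$ on $2^U$. A single leaf labeled $U$ achieves $(m,0,0)$. There are two ways to get new achievable triples.

- **Delete:** $(k-1,h,\epsilon)\to(k,h,\epsilon+s/k)$. Pick $i\in U$ uniformly and use the random tree on $U\setminus\{i\}$. Restricting $g$ to subsets of $U\setminus\{i\}$ does not raise its sensitivity, so $T(g)\ne g(U\setminus\{i\})$ with probability at most $\epsilon$. Also $g(U\setminus\{i\})\ne g(U)$ for at most $s$ of the $k$ choices of $i$. Each leaf label is uniform by symmetry.

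- **Vote:** $(k,h,\epsilon)\to(k,h+1,3\epsilon^2)$. Put three independent copies of the tree under a new root. The root errs only if both members of one of the three pairs of copies err.

Start at $(m,0,0)$ and apply Delete until $k=n$, inserting a Vote whenever $\epsilon$ exceeds $1/12$. A Delete adds at most $s/m\le1/12$, so each Vote takes place with $1/12<\epsilon\le1/6$. In that range $3\epsilon^2\le\epsilon/2$, and we record $\epsilon/2$ as the new bound.

Thus each Vote restores $\epsilon\le1/12$ and lowers $\epsilon$ by more than $1/24$. The Deletes raise $\epsilon$ by a total of
$$\sum_{k=m+1}^n\frac sk\le s\ln(n/m).$$
Hence we reach $k=n$ and $\epsilon\le1/12$ after at most $24s\ln(n/m)$ Votes.

Finally, Vote $j$ more times. Each of these squares the quantity $3\epsilon$, which starts out at most $1/4$. ∎

## 3 Computing low sensitivity functions

### 3.1 Small circuits

This subsection is independent of the rest of the paper.

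**Proof of Theorem 3:** If $n\le2s$, the ball is the whole cube and the trivial formula suffices. So assume $n>2s$. Whenever $S\subseteq A$ and $|S|=2s+1$, we have
$$f_A=\mathop{\mathrm{Maj}}_{i\in S}f_{A\setminus\{i\}},\tag{1}$$
since at most $s$ coordinates are sensitive at any point $x\wedge A$.

In stage $k=0,1,\dots,n-2s$ we compute $f_{[k]\cup B}$ for all $2s$-element sets $B\subseteq\{k+1,\dots,n\}$. In stage $0$ these are functions of $2s$ input bits. For $k\ge1$, Equation (1) with $S=\{k\}\cup B$ expresses $f_{[k]\cup B}$ as a function of $2s+1$ outputs of stage $k-1$. The last stage computes $f$.

Use the trivial formula for each of these steps. The depth is $O(sn)$. The set $S$ determines $(k,B)$, and $2^a/a!\le2$ for all $a$, so the size is
$$O\left(\binom n{2s}2^{2s}+\binom n{2s+1}2^{2s+1}\right)=O(n^{2s+1}).$$

The circuit depends on $f$ only through stage $0$, hence only through its values on inputs of weight at most $2s$. For a ball centered at $z$, apply this to $f(x\oplus z)$. ∎

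### 3.2 Small-depth Formulas

**Proof of Theorem 1:** If $n\le12s$, use the trivial formula. Otherwise take $T$ from Lemma 4 with $m=12s$ and $j=\lceil\log_2n\rceil$. Its height is $O(s\log n)$.

For each $x$, define $g_x(A)=f_A(x)$. Adding $i$ to $A$, or removing it, changes at most the $i$th bit of $x\wedge A$. So $g_x$ is a sensitivity $s$ function with $g_x([n])=f(x)$, and
$$\Pr[\,T(g_x)\ne f(x)\text{ for some }x\,]\le2^n\cdot4^{-n}=2^{-n}.\tag{2}$$

Fix a tree that is correct for every $x$. Replace each leaf labeled $A$ by the trivial formula for $f_A$, which has depth $O(s)$. Replace each inner node by a constant-depth formula for the majority of three bits. The result computes $f$ in depth $O(s\log n)$, and therefore has size $n^{O(s)}$. ∎

## 4 Self-correction

We now flip the deleted coordinates instead of setting them to $0$. A random point agrees with $x$ in about half of its coordinates, so we can stop at $m\approx n/2$. There the tree has height only $O(s)$.

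Let $x^{(A)}$ be the point that agrees with $x$ exactly on the coordinates in $A$.

> **Local Self-corrector**
>
> **Input:** $s$, a point $x\in\{0,1\}^n$, and an oracle for $r$.
>
> 1. If $n<70s$, return $r(x)$.
> 2. Draw $m\sim\mathrm{Bin}(n,1/2)$. If $m<n/4$, give up and return $0$.
> 3. Draw $T$ from Lemma 4 with this $m$ and with $j=2$.
> 4. Assign $r(x^{(A)})$ to each leaf labeled $A$, and return the resulting value at the root.

**Proof of Theorem 2:** If $n<70s$, then $r$ and $f$ differ at fewer than one point, so Step 1 is correct. Assume $n\ge70s$. By Hoeffding's inequality, Step 2 gives up with probability at most $e^{-n/8}<0.001$. Otherwise $m\ge n/4\ge12s$, so Lemma 4 applies. The tree has height at most $24s\ln4+2\le36s$, and so it has at most $3^{36s}\le2^{58s}$ leaves.

The function $g(A)=f(x^{(A)})$ has sensitivity at most $s$, and $g([n])=f(x)$. By Lemma 4(b), $T(g)\ne f(x)$ with probability at most $4^{-4}$.

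The algorithm returns $T(g)$ unless it queries a point where $r\ne f$. Let $\delta_m$ be the fraction of $m$-element sets $A$ with $r(x^{(A)})\ne f(x^{(A)})$. A uniform set of size $m\sim\mathrm{Bin}(n,1/2)$ is a uniform subset of $[n]$, and $A\mapsto x^{(A)}$ is a bijection onto the cube. Hence $\mathbb E[\delta_m]\le2^{-70s}$. By Lemma 4(a) and a union bound over the leaves, a corrupted point is queried with probability at most $2^{58s}\,\mathbb E[\delta_m]\le2^{-12}$.

The total failure probability is at most $0.001+4^{-4}+2^{-12}<0.006$.

The sequence of moves in Lemma 4 is computable in time $\mathrm{poly}(n)$, and drawing $T$ takes at most $n$ deletions per node. So the running time is $2^{O(s)}\mathrm{poly}(n)$. The remaining slack of $0.004$ covers simulating the uniform choices with fair coins. ∎

**Discussion.** Alon and Weinstein [AW12] showed that, for large $n$, locally correcting the AND of $s$ unknown variables takes $2^{\Omega(s)}$ queries. This holds even for adaptive algorithms and for noise rates exponentially small in $n$. Such an AND has sensitivity $s$, so the query complexity of self-correcting sensitivity $s$ functions is $2^{\Theta(s)}$.

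## 5 Conclusion (and open problems)

Shallow formulas and local self-correction come from the same tree, stopped at $m=12s$ in one case and at $m\approx n/2$ in the other. Two questions remain.

1. Does every sensitivity $s$ function have a formula of depth $O(s)$? Most functions of $s$ variables need depth $\Omega(s)$, and Theorem 5 below comes within a factor of $\log s$.
2. Can the leaf labels in Theorem 1 be chosen explicitly?

## Appendix A: A Bound Independent of $n$

Nothing above depends on this appendix. Here we use three published facts about a sensitivity $s$ function $f$:

- It depends on at most $s4^s$ variables [Sim82].
- Its degree as a real multilinear polynomial satisfies $\deg(f)\le s^2$ [Hua19].
- It has a decision tree of depth at most $2\deg(f)^4$ (Nisan and Smolensky; see [BdW02]).

**Theorem 5.** *For $s\ge2$, every sensitivity $s$ function has a formula of depth $O(s\log s)$ and size $s^{O(s)}$.*

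**Proof:** Discard the irrelevant variables, so that $n\le s4^s$, and put $t=2s^8$. If $n\le12st$, Theorem 1 suffices. Otherwise take $T$ from Lemma 4 with $m=\lfloor n/t\rfloor\ge12s$ and $j=\lceil\log_2n\rceil=O(s)$. Since $n/m\le2t$, its height is $h=O(s\log s)$.

Pad a decision tree for $f$ so that every path queries exactly $t$ distinct variables. Its accepting paths give a DNF of width $t$ in which at most $\binom tk$ terms have exactly $k$ positive literals. A term survives in $f_A$ only if all its positive variables lie in $A$. For a uniform $m$-element set $A$, this has probability at most $(m/n)^k\le t^{-k}$. So the expected number of terms surviving at any one leaf of $T$ is at most $(1+1/t)^t<3$.

By Markov's inequality, with probability greater than $1/2$ at most $6\cdot3^h$ terms survive over all the leaves together. Equation (2) applies to this $T$ as well, so some tree has this property and is also correct for every $x$. Each of its leaves is a DNF of width at most $t$ with at most $6\cdot3^h$ terms, and so has a formula of depth $O(h+\log t)$. The total depth is $O(h+\log t)=O(s\log s)$. ∎
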